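\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\title{\bfseries When Do Two-Stage Elimination Contests\\ Have an Equilibrium?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an all-pay contest in which players with private abilities first compete for places in a final and then compete for prizes. A finalist's belief about her rivals depends on her own first-stage effort, and it has been open whether this game has an equilibrium. We show that a symmetric perfect Bayesian equilibrium exists \emph{if and only if} the finalist who finishes last receives a positive prize. This holds for every nondegenerate prior, general costs and prizes, and any numbers of players and finalists. When the last prize is positive, we characterize all symmetric equilibria. They are the equilibria of a market for first-stage ranks, and first-stage cost is a convex function of the admission probability whose slope is bounded by the last prize. When the last prize is zero, mixing and non-monotone play do not restore existence, and with two finalists a conjecture of Sun, Sun, Yan, and Jin fails. Finally, with many players, a small consolation prize and two finalists raise the expected highest effort to almost $4/3$ of its one-round level.
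\end{abstract}

\section{Introduction}

A contest that restricts entry usually does so by holding another contest. Programmers take a qualifying round, architects submit a sketch, and research teams write a preliminary proposal. The organizer seldom knows who the strongest entrants are, so he admits those who perform best. Each entrant must then decide how much to spend on getting in and how much to spend once she is in.

\citet{SSYJ} study entry restrictions by a designer who knows the ranking of abilities. They also formulate the two-stage game in which he does not. For that game they argue that no symmetric and strictly increasing equilibrium exists, and they conjecture that there may be an equilibrium with symmetric first-stage play and asymmetric play in the final. This leaves the basic model of a qualifying round without a prediction.

The difficulty is that first-stage effort has two effects. It changes the probability of admission, and it changes the rivals whom a finalist expects to meet. A player who barely qualifies faces rivals who all outperformed her, and her effort in the final may be wasted. Winning a first-stage tie can therefore hurt, so the usual argument that removes ties from all-pay auctions does not apply.

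\para{Model and Results.}
There are $n$ players with independent private abilities. The $m$ highest first-stage efforts advance to an all-pay final with prizes $V_1\ge\dots\ge V_m$. Finalists learn who has advanced and nothing else.

Our main result, Theorem~\ref{thm:main}, is that a symmetric perfect Bayesian equilibrium exists if and only if $V_m>0$. Any positive last prize suffices, and no regularity condition on the prior is needed. If $V_m=0$, as under winner-take-all, there is no Bayesian Nash equilibrium, symmetric or not, in which final efforts ignore the rivals' names. With two finalists we also exclude name-dependent play after a symmetric first stage, which refutes the conjecture above.

Both directions come from one observation. Take the players whose first-stage ranks lie in some interval, and pick the one who plans the \emph{lowest effort in the final}. She beats none of the others in the interval. As the admission cutoff rises through the interval, rivals she cannot beat drop out and her prospects improve. Her payoff is therefore convex in her admission probability there. We show that this forces the equilibrium price of admission to be convex, with slope at most $V_m$. If $V_m>0$, the price is strictly increasing and can be paid in effort. If $V_m=0$, nobody pays anything, and the resulting lottery cannot be an equilibrium.

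The same argument characterizes all symmetric equilibria (Theorem~\ref{thm:structure}). With two finalists we find exactly when one of them is strictly increasing (Proposition~\ref{prop:monotone}). This can happen, so the non-existence statement of \citet[Proposition~4]{SSYJ} does not hold for every prize structure. We then compute equilibrium effort in large contests (Theorem~\ref{thm:large}).

\para{Related Literature.}
One-round contests with private abilities are studied by \citet{MS01} and \citet{CHS}. \citet{MS06} solve a two-stage contest in which the winners of separate groups meet in a final. There a player's own effort says nothing about her future rivals. \citet{ZW} show that disclosing first-stage bids in such contests can rule out separating equilibria. Elimination from a common pool is analyzed under complete information by \citet{FL} and \citet{MPS}. \citet{Rob} studies bids and revenue in a private-value all-pay auction that drops the lowest bidder at each stage. \citet{Liu} let the designer select by ability and announce the cutoff. We know of no earlier general existence result for the game of \citet{SSYJ}.

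The economics of the last prize has a precedent in \citet{FM}. They observe that auctions for entry into a tournament can fail to sort because bids reflect the profit of the marginal entrant, and they propose an all-pay entry auction with a fixed reward for every entrant. \citet{Ye} finds a related failure of increasing equilibria under indicative bidding. In our game types stay private in the final, and the issue is whether \emph{any} equilibrium exists.

Correlation is known to destroy monotone equilibria of all-pay auctions. See \citet{KM}, and \citet{RT} and \citet{CMV} for mixed equilibria with finitely many types. General results for discontinuous games give existence when the tie-breaking rule is endogenous \citep{SZ,JSSZ}, whereas our rule is fixed. Our market for ranks borrows from the assignment model \citep{GOZ} and from the use of optimal transport in large games \citep{BC}.

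\para{Organization.}
Section~\ref{sec:model} sets up the game and Section~\ref{sec:beliefs} describes beliefs. Section~\ref{sec:warm} treats increasing strategies with two finalists. Section~\ref{sec:main} contains the main results, Section~\ref{sec:ext} adds further stages, and Section~\ref{sec:close} lists what remains open. Complete proofs are in the Appendix.

\section{Model and Preliminaries}\label{sec:model}

There are $n$ players and $m$ places in the final, with $2\le m<n$. Abilities are private and are drawn independently from a distribution $F$ on $(0,1]$ that is not a point mass. No density is assumed. In the first stage all players choose efforts simultaneously, and the $m$ highest advance. The set $S$ of finalists is announced, but efforts are not. The finalists then choose efforts simultaneously, and the $\ell^{\rm th}$ highest receives $V_\ell$. Eliminated players receive nothing. Ties in either stage are broken uniformly at random. We assume $V_1\ge\dots\ge V_m\ge0$ and $V_1>V_m$. With equal prizes the final is idle and the game is a one-round contest.

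Effort $e$ in stage $t$ costs a player of ability $a$ the amount $g_t(e)/a$, where $g_t$ is continuous, strictly increasing and unbounded, and $g_t(0)=0$. Only ranks matter, so we measure efforts in cost units, writing $x=g_1(e^1)$ and $y=g_2(e^2)$. After multiplication by $a$, a player's payoff is
\[
a\cdot(\text{her prize})-x-y\cdot\mathbf 1\{\text{she is admitted}\}.
\]

\para{Strategies.}
A strategy gives the distribution of $x$ given $a$, and that of $y$ given $(a,x,S)$. It is \emph{anonymous} if the latter does not depend on $S$. An anonymous strategy amounts to drawing a \emph{plan} $(x,y)$ at the start. A profile is \emph{symmetric} if it is invariant under relabeling the players, that is, if everyone uses the same anonymous strategy.

\para{Equilibrium.}
In a Bayesian Nash equilibrium (BNE), almost every type of every player best responds. In a perfect Bayesian equilibrium (PBE), every type best responds, and $y$ is optimal after every $(a,x,S)$, including after the player's own deviation. Beliefs follow Bayes' rule whenever $S$ has positive probability given $x$. Every PBE is a BNE.

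\para{Notation.}
Let $J(q)$ be the probability that at most $m-1$ of $n-1$ independent uniform variables exceed $q$. It is an increasing homeomorphism of $[0,1]$. Let $\Lambda$ be the law of $J(q)$ for uniform $q$, and put $\bar\Lambda(s)=\Lambda((s,1])=1-J^{-1}(s)$. The measure $\Lambda$ is atomless and has full support. Finally, let
\[
W(\theta)=\sum_{\ell=1}^m V_\ell\binom{m-1}{\ell-1}\theta^{m-\ell}(1-\theta)^{\ell-1}
\]
be the expected prize of a finalist who beats each rival independently with probability $\theta$. It increases strictly from $W(0)=V_m$ to $W(1)=V_1$.

\section{Posterior Beliefs}\label{sec:beliefs}

Fix a symmetric profile, and let $G$ be the distribution function of $x$. Give each player an independent uniform tie-breaker $\xi$, and put $q=G(x-)+\xi\,(G(x)-G(x-))$. Then $q$ is uniform, and the $m$ highest values of $q$ are admitted. We call $j=J(q)$ the player's \emph{standing}. It is her admission probability given $q$, and it has law $\Lambda$. Let $\pi$ be the joint law of $(a,j,y)$, and for $s<1$ define
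\[
\theta(s,y)=\frac{\pi(j'>s,\ y'<y)}{\bar\Lambda(s)} .
\]
This is the fraction of the players with standing above $s$ who plan a final effort below $y$.

\begin{proposition}[Posterior Beliefs]\label{prop:beliefs}
Let the \emph{cutoff} $s$ of a player be the $m^{\rm th}$ highest standing among the others. It is uniform on $[0,1]$, and a player with standing $j$ is admitted when $s<j$. Given $s$ and $S$, her rivals in the final are independent draws from $\pi(\cdot\mid j'>s)$. If $y$ is not an atom of final effort, her expected payoff before first-stage cost is
\begin{equation}\label{eq:phi}
\varphi(a,j,y)=a\,\Pi(j,y)-yj,\qquad \Pi(j,y)=\int_0^j W(\theta(s,y))\,ds .
\end{equation}
\end{proposition}

This extends the belief formula of \citet{SSYJ} to arbitrary mixed strategies. The derivative $\partial_j\varphi=aW(\theta(j,y))-y$ is the value of being the last player admitted. We will use the following property of it repeatedly.

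\begin{lemma}[Lowest Final Effort]\label{lem:lowest}
Suppose that final effort has no atoms. Then $\varphi$ is continuous, and it is continuously differentiable in $j\in[0,1)$. If $\pi(j_1<j'<j_2,\ y'<y)=0$, then $\varphi(a,\cdot,y)$ is convex on $[j_1,j_2]$. If moreover $j_2=1$, it is affine there, with slope $aV_m-y$.
\end{lemma}

\section{Warm Up: Two Finalists and Increasing Strategies}\label{sec:warm}

In this section $m=2$, and $F$ has a continuous positive density on $(0,1]$. Suppose that efforts $x(a)$ and $y(a)$ are strictly increasing in ability. Type $a$ is then admitted with probability $\hat J(a)=J(F(a))$, and her expected prize is
\[
p(a)=V_2\hat J(a)+\Omega(a),\qquad \Omega(a)=(V_1-V_2)F^{n-1}(a).
\]
A slightly higher first-stage effort matters only when she is the last player admitted. In that event her rival is stronger, so she pays $y(a)$ and finishes second. The first-order conditions of the two stages are therefore
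\begin{equation}\label{eq:foc}
x'(a)=\big(aV_2-y(a)\big)\hat J'(a),\qquad y'(a)=a\,\Omega'(a)/\hat J(a).
\end{equation}
If $V_2=0$, then $x'<0$, a contradiction. If $V_2>0$, the question is whether a joint deviation in both stages pays.

\begin{proposition}[Increasing Equilibria]\label{prop:monotone}
Let $m=2$ and $V_2>0$. A symmetric PBE with strictly increasing efforts $x(a)$ and $y(a)$ exists if and only if
\begin{equation}\label{eq:M}
a\,p'(a)\le V_2\,\hat J(a)\qquad\text{for all }a\in(0,1).
\end{equation}
Its efforts solve \eqref{eq:foc} with $x(0)=y(0)=0$.
\end{proposition}

\begin{example}
Let $n=3$ and let $F$ be uniform. Then \eqref{eq:M} reads $3V_2\ge2V_1$. For prizes $(3,2)$ the equilibrium is
\[
y(a)=4\ln\frac{2}{2-a}-2a,\qquad x(a)=2a^2-\tfrac23a^3-(2a-a^2)\,y(a).
\]
\end{example}

This is a counterexample to Proposition~4 of \citet{SSYJ}, which is stated for all prize structures. Their candidate for first-stage effort is derived with the continuation utility held fixed. It differs from \eqref{eq:foc}, so its failure does not exclude other candidates. Their conclusion is correct when $V_m=0$.

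Increasing equilibria are nevertheless rare. If the density has a finite positive limit at $0$, then $a\hat J'(a)/\hat J(a)\to n-2$ as $a\to0$. Thus \eqref{eq:M} fails for every $n\ge4$, whatever the prizes. A general theory has to go beyond increasing strategies.

\section{Equilibrium Efforts and Optimal Admitted Number}\label{sec:main}

We return to the general model.

\begin{theorem}[Existence]\label{thm:main}
A symmetric PBE exists if and only if $V_m>0$. More precisely:
\begin{enumerate}
\item[(i)] If $V_m>0$, there is a symmetric PBE.
\item[(ii)] If $V_m=0$, there is no BNE in anonymous strategies, symmetric or not.
\item[(iii)] If $V_m=0$ and $m=2$, there is no BNE in which all players use the same first-stage strategy, even if final efforts depend on the rival's name.
\end{enumerate}
\end{theorem}

The idea of (ii) is as follows. Among the players whose first-stage effort is at least $b>0$, take one with nearly the lowest final effort, and let her drop to $b-\delta$. She saves at least $\delta$. Apart from a negligible event, she loses a prize only if two other players have efforts between $b-\delta$ and $b$, one whom she would have beaten and one who takes her place. For a suitable $b$ this has probability $O(\delta^2)$. Hence nobody exerts first-stage effort. But then a strong player would pay a little to avoid the lottery.

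To prove (i), we first replace the first stage by a market in which standing $j$ is sold at a price $X(j)$. Supply is $\Lambda$, and the price is not required to be increasing or even positive. Let $Z=[0,1]^2\times[0,2V_1]$, and let $\mathcal P$ be the set of laws of $(a,j,y)$ on $Z$ under which $a\sim F$ and $j\sim\Lambda$. Each $\pi\in\mathcal P$ defines a function $\varphi$ by \eqref{eq:phi}. Efforts above $V_1$ are never useful, so the bound on $y$ is harmless.

\begin{definition}
A \emph{rank equilibrium} consists of $\pi\in\mathcal P$, under which $y$ has no atoms, and Lipschitz functions $U,X$ on $[0,1]$ with $X(0)=0$, such that
\begin{equation}\label{eq:rank}
\varphi(a,j,y)\le U(a)+X(j)\quad\text{on }Z,\qquad\text{with equality $\pi$-almost everywhere.}
\end{equation}
\end{definition}

\begin{proposition}[Market Clearing]\label{prop:market}
A rank equilibrium exists.
\end{proposition}

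In the contest, a higher standing can be bought only with a higher effort. A rank equilibrium is therefore useful only if its price happens to be strictly increasing. This is where the last prize enters.

\begin{proposition}[Convex Prices]\label{prop:convex}
In every rank equilibrium, $X$ is convex and its slope is at most $V_m$. If $V_m>0$, then $X$ is strictly increasing.
\end{proposition}

When $V_m>0$, a rank equilibrium thus \emph{generates} a strategy: type $a$ draws $(j,y)$ from $\pi(\cdot\mid a)$ and exerts $x=X(j)$. This strategy proves Theorem~\ref{thm:main}(i). The construction also misses nothing.

\begin{theorem}[Equilibrium Strategies]\label{thm:structure}
Let $V_m>0$. Up to null sets, the symmetric BNE are exactly the strategies generated by rank equilibria. In each of them, ties have probability zero in both stages. First-stage effort, in cost units, is a convex and strictly increasing function $X$ of the admission probability $j$, and
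\[
X(j)\le V_m\,j .
\]
\end{theorem}

The bound does not involve $V_1,\dots,V_{m-1}$. However large the top prize is, no player spends more than $V_m$ on qualifying, and expected total first-stage effort is at most $mV_m$.

\subsection{Optimal Admitted Number}

A designer who wants a winner-take-all final has to add a consolation prize if he wants a symmetric equilibrium. Consider then the prizes $V_1=v+\Delta$ and $V_2=\dots=V_m=v$, with $v,\Delta>0$. Normalize the top of the support of $F$ to $1$.

\begin{theorem}[Large Contests]\label{thm:large}
Fix $m$, $v$ and $\Delta$, and let $n\to\infty$. Along every sequence of symmetric equilibria, the highest final effort converges in distribution to the law with distribution function $(y/\Delta)^{m/(m-1)}$ on $[0,\Delta]$. Its mean converges to $\Delta\, m/(2m-1)$.
\end{theorem}

The limit is stochastically decreasing in $m$, so within this prize class two finalists are asymptotically best for every cost function. With linear costs and a unit budget they yield $\frac23(1-2v)$, which approaches $\frac23$ as $v\downarrow0$. The best rank-order contest with one round is winner-take-all \citep{CHS}, and it yields $\frac12$ in the limit. \citet{Liu} obtain the constant $m/(2m-1)$ for a designer who observes abilities and announces the cutoff. Theorem~\ref{thm:large} shows that he needs to do neither.

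\section{Extension: More Than Two Stages}\label{sec:ext}

Let the field shrink through sizes $n=n_1>n_2>\dots>n_T=m$. In stage $t<T$, the $n_{t+1}$ highest efforts survive. Players learn only who remains, and only finalists receive prizes. An anonymous strategy now draws a plan $(x_1,\dots,x_{T-1},y)$.

\begin{proposition}[Non-Existence]\label{prop:multi}
If $V_m=0$, there is no BNE in anonymous strategies, for any $T\ge2$.
\end{proposition}

\section{Closing Remarks}\label{sec:close}

Whether a two-stage elimination contest has a symmetric equilibrium depends only on whether the last finalist is paid. The same prize bounds the effort in the qualifying round.

Several questions remain open. When $V_m=0$, we have not excluded equilibria in which final efforts depend on the rivals' names and, in addition, either $m\ge3$ or first-stage play is asymmetric. When $V_m>0$, we do not know whether the symmetric equilibrium is unique, or whether existence extends beyond two stages. The optimal design for a fixed $n$ is also open.

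\appendix
\begin{center}\textbf{\LARGE Appendix}\end{center}

Appendix~\ref{app:proofs} proves the results of the paper. Appendix~\ref{app:aux} contains a self-contained convexity criterion, Lemma~\ref{lem:crit}, which is used twice.

\section{Proofs}\label{app:proofs}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:beliefs}}]
The $m^{\rm th}$ highest of $n-1$ uniform variables has distribution function $J$, so its image $s$ under $J$ is uniform. Given this order statistic, the $m-1$ players above it are independent draws conditioned on $j'>s$. By exchangeability, their names carry no further information. A finalist who exerts $y$ beats each of them with probability $\theta(s,y)$. Integrating over $s<j$ gives \eqref{eq:phi}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lowest}}]
Neither $j'$ nor $y'$ has atoms, so $\theta$ is continuous for $s<1$. This gives the regularity of $\varphi$. Under the hypothesis, the numerator of $\theta(s,y)$ is constant for $s\in[j_1,j_2)$, while its denominator decreases. Hence $\partial_j\varphi$ is nondecreasing there. If $j_2=1$, the numerator is zero.
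\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:monotone}}]
Under increasing strategies, a player who copies type $r$ in the first stage and type $t$ in the final pays $x(r)+y(t)\hat J(r)$ in expectation. Her expected prize is
\[
P(r,t)=V_2\hat J(r)+
\begin{cases}
\Omega(t), & t\le r,\\
\Omega(r)+(V_1-V_2)(n-1)F^{n-2}(r)\,\big(F(t)-F(r)\big), & t\ge r.
\end{cases}
\]
In equilibrium, optimality in the final for two types $t<r$ gives
\[
\frac{t\,(P(t,r)-P(t,t))}{\hat J(t)}\le y(r)-y(t)\le\frac{r\,(\Omega(r)-\Omega(t))}{\hat J(r)} .
\]
Hence $y'=a\Omega'/\hat J$. Also $y(a)\le aV_1$, so $y(0+)=0$. By the envelope theorem, the total cost $x(a)+y(a)\hat J(a)$ equals $C(a)=\int_0^a z\,dp(z)$. Together these give \eqref{eq:foc}.

Let $u=u(r,t)$ solve $p(u)=P(r,t)$. It lies between $r$ and $t$. Put
\[
D(r,t)=x(r)+y(t)\hat J(r)-C(u),\qquad\text{so that } D(r,r)=0 .
\]
If $D(r,t)<0$, type $u$ gains from the deviation $(r,t)$. If $D(r,t)\ge0$, the deviation is no better than copying $u$ in both stages, which never pays because $C=\int z\,dp$ and $p$ is increasing. So the incentive constraints are equivalent to $D\ge0$. For $t<r$ we have
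\[
\partial_tD=\Omega'(t)\,\beta(t),\qquad \beta(t)=t\,\hat J(r)/\hat J(t)-u(r,t).
\]

\emph{Necessity.} We have $\beta(r)=0$, and the left derivative of $\beta$ at $r$ is
\[
1-\frac{r\hat J'(r)}{\hat J(r)}-\frac{\Omega'(r)}{p'(r)}=\hat J'(r)\Big(\frac{V_2}{p'(r)}-\frac{r}{\hat J(r)}\Big).
\]
If \eqref{eq:M} fails at $r$, this is negative. Then $\beta>0$, and hence $D<0$, just to the left of $r$.

\emph{Sufficiency.} Assume \eqref{eq:M} and define $x,y$ by \eqref{eq:foc}. Then $0<y'<ap'/\hat J\le V_2$, so $y(a)<aV_2$ and $x$ is strictly increasing. For $t<r$, \eqref{eq:M} gives
\[
\ln\frac ut\ge\int_t^u\frac{dp(z)}{V_2\hat J(z)}\ge\int_t^u\frac{dp(z)}{V_2\hat J(t)+p(z)-p(t)}=\ln\frac{\hat J(r)}{\hat J(t)},
\]
where we used $p(u)-p(t)=V_2(\hat J(r)-\hat J(t))$. Thus $\beta\le0$ and $D\ge0$. For $t>r$, the derivative $\partial_tD$ has the sign of
\[
t\,\frac{\hat J(r)}{F^{n-2}(r)}-u\,\frac{\hat J(t)}{F^{n-2}(t)} .
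\]
This is nonnegative, because $u\le t$ and $\hat J/F^{n-2}=(n-1)-(n-2)F$ is decreasing. Again $D\ge0$. Efforts above $x(1)$ or $y(1)$ are wasteful. Play after a deviation is completed as in the proof of Theorem~\ref{thm:main}(i).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:market}}]
We smooth the final, clear the smoothed market, and pass to the limit.

\smallskip\noindent\emph{Step 1: A fixed point.}
Let $k_\varepsilon(d)=\min\{1,\max\{d,0\}/\varepsilon\}$. For $\pi\in\mathcal P$, define $\Pi_\varepsilon^\pi$ and $\varphi^\pi_\varepsilon$ by \eqref{eq:phi}, with $\theta$ replaced by
\[
\theta^\pi_\varepsilon(s,y)=\frac1{\bar\Lambda(s)}\int\mathbf 1\{j'>s\}\,k_\varepsilon(y-y')\,d\pi .
\]
The set $\mathcal P$ is convex and weakly compact. Since $\Lambda$ is atomless, $\theta_\varepsilon^\pi(s,y)$ is continuous in $\pi$, and so is $\varphi^\pi_\varepsilon$ at each point of $Z$. For fixed $\varepsilon$ the functions $\varphi_\varepsilon^\pi$ have a common Lipschitz constant. Hence $\int\varphi^\pi_\varepsilon\,d\pi'$ is jointly continuous in $(\pi,\pi')$, and it is linear in $\pi'$. The correspondence $\pi\mapsto\arg\max_{\pi'\in\mathcal P}\int\varphi_\varepsilon^\pi\,d\pi'$ thus has a closed graph and nonempty convex values. By the theorem of \citet{Gl}, it has a fixed point $\pi_\varepsilon$. Write $\theta_\varepsilon,\Pi_\varepsilon,\varphi_\varepsilon$ for the associated functions.

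\smallskip\noindent\emph{Step 2: Prices.}
Put $\Phi_\varepsilon(a,j)=\max_y\varphi_\varepsilon(a,j,y)$. Any coupling of $F$ and $\Lambda$ can be completed by a measurable choice of a maximizing $y$. So $\varphi_\varepsilon=\Phi_\varepsilon$ holds $\pi_\varepsilon$-a.e., and the $(a,j)$-marginal of $\pi_\varepsilon$ maximizes $\int\Phi_\varepsilon$ over all couplings. Kantorovich duality for a continuous function on a compact product \citep[Theorem~5.10]{Vil} provides functions with
\[
U_\varepsilon(a)=\max_j\{\Phi_\varepsilon(a,j)-X_\varepsilon(j)\},\qquad X_\varepsilon(j)=\max_a\{\Phi_\varepsilon(a,j)-U_\varepsilon(a)\},
\]
such that $U_\varepsilon+X_\varepsilon=\Phi_\varepsilon$ almost everywhere under the optimal coupling. Therefore
\begin{equation}\label{eq:dual}
\varphi_\varepsilon\le U_\varepsilon+X_\varepsilon\quad\text{on }Z,\qquad\text{with equality $\pi_\varepsilon$-a.e.}
\end{equation}
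The function $\varphi_\varepsilon$ is $2V_1$-Lipschitz in each of $a$ and $j$, for every $\varepsilon$, and hence so are $U_\varepsilon$ and $X_\varepsilon$. Normalize $X_\varepsilon(0)=0$. Along a sequence $\varepsilon\to0$, we have $\pi_\varepsilon\to\pi\in\mathcal P$ weakly and $(U_\varepsilon,X_\varepsilon)\to(U,X)$ uniformly.

\smallskip\noindent\emph{Step 3: The inequality in the limit.}
Define $\theta^+$ and $\Pi^+$ like $\theta$ and $\Pi$, but with $y'\le y$ in place of $y'<y$. For $y<\tilde y\le 2V_1$, the portmanteau theorem gives $\liminf\theta_\varepsilon(s,\tilde y)\ge\theta^+(s,y)$. Apply \eqref{eq:dual} at $\tilde y$, use Fatou's lemma, and let $\tilde y\downarrow y$. We obtain
\begin{equation}\label{eq:plus}
0\le a\,\Pi^+(j,y)\le R(a,j,y):=U(a)+X(j)+yj .
\end{equation}
This also holds at $y=2V_1$, since the case $y=0$ gives $U+X\ge0$.

\smallskip\noindent\emph{Step 4: No ties, and equality.}
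Let $B=\int_0^1\bar\Lambda\cdot\int_0^1W$. For any law in $\mathcal P$, Fubini's theorem gives
\[
\int\Pi\,d\pi=\int_0^1\bar\Lambda(s)\,\E\big[W(\theta(s,y))\mid j>s\big]\,ds,
\]
and likewise for $\Pi^+$. Given $j>s$, the variable $\theta(s,y)+\xi\,(\theta^+(s,y)-\theta(s,y))$ is uniform when $\xi$ is an independent uniform variable. Hence
\[
\int\Pi\,d\pi\le B\le\int\Pi^+d\pi .
\]
The second inequality is strict if $y$ has an atom, because the atom survives conditioning on $j>s$ for all small $s$, and $W$ is strictly increasing. Since $k_\varepsilon(d)\le\mathbf 1\{d>0\}$, the first inequality, applied to $\pi_\varepsilon$, gives $\int\Pi_\varepsilon\,d\pi_\varepsilon\le B$. By the equality in \eqref{eq:dual}, for every $\eta>0$,
\[
\int\frac{R}{\max\{a,\eta\}}\,d\pi=\lim\int\frac{U_\varepsilon+X_\varepsilon+yj}{\max\{a,\eta\}}\,d\pi_\varepsilon=\lim\int\frac{a\,\Pi_\varepsilon}{\max\{a,\eta\}}\,d\pi_\varepsilon\le B .
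\]
Let $\eta\downarrow0$. Monotone convergence, $a>0$ almost surely, and \eqref{eq:plus} yield
\[
\int\frac Ra\,d\pi\le B\le\int\Pi^+d\pi\le\int\frac Ra\,d\pi .
\]
All three inequalities are equalities. So $y$ has no atoms, $\Pi^+=\Pi$, and $R=a\Pi$ holds $\pi$-a.e. With \eqref{eq:plus}, this is \eqref{eq:rank}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:convex}}]
Fix $0<j_1<j_2\le1$, and let $y_*$ be the essential infimum of $y$ on the event $\{j_1<j<j_2\}$. This event contains points of equality in \eqref{eq:rank} with $y$ arbitrarily close to $y_*$. By compactness and continuity, equality holds at some $(a,j_*,y_*)$ with $j_*\in[j_1,j_2]$. The function
\[
\psi=\varphi(a,\cdot,y_*)-U(a)
\]
lies below $X$ and touches it at $j_*$. By Lemma~\ref{lem:lowest}, it is differentiable on $(0,1)$ and convex on $[j_1,j_2]$. Lemma~\ref{lem:crit} now shows that $X$ is convex.

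Next take $j_2=1$. Then $\psi$ has slope $aV_m-y_*\le V_m$ on $[j_1,1]$. Since $\psi$ touches $X$ from below at $j_*$, left derivatives satisfy $X'(j_1-)\le X'(j_*-)\le\psi'(j_*-)\le V_m$. This holds for every $j_1\in(0,1)$.

Finally let $V_m>0$ and $j_0>0$. Comparing $\pi$-almost any $(a,j,y)$ with the choice $(j_0,0)$ gives
\[
aV_1j-X(j)\ge U(a)\ge aV_mj_0-X(j_0).
\]
Since $a>0$, we get $X(j)<X(j_0)$ for $\Lambda$-almost all $j<j_0V_m/V_1$. Letting $j\to0$ shows that $X(j_0)\ge0$, for every $j_0$. The strict inequality then shows that $X(j_0)>0$. A convex function that vanishes at $0$ and is positive elsewhere is strictly increasing.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\emph{Part (i).} Take a rank equilibrium, and let everyone use the strategy it generates. By Proposition~\ref{prop:convex}, $X$ is an increasing homeomorphism from $[0,1]$ onto $[0,X(1)]$. So the effort $X(j)$ gives standing exactly $j$, and efforts above $X(1)$ are worse than $X(1)$. By Proposition~\ref{prop:beliefs}, conditioning on $S$ is useless, and the plan $(X(j),y)$ pays $\varphi(a,j,y)-X(j)$. By \eqref{eq:rank}, this is at most $U(a)$, with equality for almost every prescribed plan. We therefore have a BNE.

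It remains to complete the strategy. After an effort $x>0$, with standing $j>0$, Bayes' rule applies and the continuation payoff is $\varphi(a,j,y)/j$. After $x=0$ admission has probability zero. There we assign the limiting belief that the cutoff is $s=0$, which gives the continuation payoff $aW(\theta(0,y))-y$. All these payoffs are continuous, and $y$ may be confined to $[0,V_1]$. At the null set of types and histories where the strategy is undefined or not optimal, prescribe a measurable maximizer. This changes no other player's payoff, and the result is a symmetric PBE.

\medskip\noindent\emph{Part (ii).} Let $V_m=0$ and consider a BNE in anonymous strategies. Let $\mu$ be the sum over the players of the laws of their $(a,x,y)$. It has total mass $n$.

\smallskip\noindent\emph{Step 1: First-stage effort is zero.}
Suppose that $\mu(x\ge\bar x)>0$ for some $\bar x>0$. Cut $(0,\bar x)$ into $K$ open intervals of equal length. One of them, $I=(b,b')$, has $\mu(x\in I)\le n/K$. The set $A=\{x\ge b'\}$ has positive mass. For any $\eta>0$, the points of $A$ whose $y$ satisfies $\mu(A\cap\{y'<y\})\le\eta$ also have positive mass. Among them choose a player and a type $a>0$ with an optimal plan $(x,y)$.

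Her prize is almost surely the one she would get by losing all ties in the final. Otherwise she would, with positive probability, tie for places that carry different prizes, and a slight increase in $y$ would be profitable. Since $V_m=0$, she thus wins a positive prize only by strictly beating some finalist.

Let her lower $x$ to the midpoint of $I$ and keep $y$, with all tie-breakers held fixed. She saves at least $\bar x/(2K)$. If she is still admitted, the other finalists and their efforts are unchanged. If she loses her place, the player who takes it has first-stage effort above $b$. In that case she forgoes a prize only if she would have strictly beaten some finalist $k$. There are two possibilities.
\begin{itemize}
\item $x_k\ge b'$. Then $k$ is in $A$ and $y_k<y$. This has probability at most $\eta$.
\item $x_k<b'$. The player who takes her place ranks below $k$, so both have efforts in $I$. By independence, this has probability at most $(n/K)^2$.
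\end{itemize}
She therefore gains at least $\bar x/(2K)-V_1(\eta+n^2/K^2)$. This is positive for large $K$ and small $\eta$, a contradiction.

\smallskip\noindent\emph{Step 2: A lottery is not an equilibrium.}
Now all first-stage efforts are zero. A plan $(0,y)$ is admitted with probability $m/n$ and meets a uniformly random set of rivals. The plan $(\varepsilon,y)$ is admitted surely and also meets a uniformly random set of rivals. If the first plan pays $w$, the second pays $(n/m)w-\varepsilon$. Equilibrium payoffs are nonnegative, so almost every type of every player must earn zero.

Choose $t$ such that abilities below $t$ and above $t$ both have positive probability. With positive probability all abilities are below $t$, and someone still wins $V_1$. So some player has a type below $t$ whose plan pays zero and has a positive expected prize. Every type above $t$ of that player earns a positive payoff from the same plan, a contradiction.

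\medskip\noindent\emph{Part (iii).} Let $m=2$, and suppose that in some BNE all players have the same law of $(a,x)$. Let $\sigma_{ik}$ be player $i$'s rule for choosing $y$, given $(a,x)$, when she faces $k$. We may restrict all rules to $y\le aV_1$. The probability $\kappa(x,x')$ that two given players with efforts $x,x'$ are the finalists is symmetric, and it is the same for every pair. Hence each $(\sigma_{ik},\sigma_{ki})$ is an equilibrium of one and the same symmetric game, with payoff
\[
w(\sigma,\sigma')=\E\big[\kappa(x,x')\,(\text{prize}-y/a)\big].
\]
The two prizes add up to $V_1+V_2$. So $w(\sigma,\sigma')+w(\sigma',\sigma)=c_0-c(\sigma)-c(\sigma')$, where $c_0$ is a constant and $c(\sigma)=\E[\kappa\,y/a]$. The payoff $w(\sigma,\sigma')+c(\sigma')-c_0/2$ is antisymmetric and has the same best replies as $w$. The game is thus strategically zero-sum \citep{MV}, and every $\sigma_{ik}$ is an optimal strategy of the zero-sum game. Optimal strategies form a convex set, and any two of them are best replies to each other. Therefore the uniform mixture $\bar\sigma$ of the $\sigma_{ik}$, over all ordered pairs, is a best reply to each $\sigma_{ki}$.

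Consider the anonymous strategy that combines the common first-stage strategy with $\bar\sigma$. By what we have shown, it is a best reply for every player $i$ in the original profile. The payoff of any plan against opponents who all use this strategy is the average, over $i$, of its payoff to player $i$ in the original profile. So the strategy is a best reply to itself, which contradicts (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:structure}}]
We have shown that rank equilibria generate symmetric BNE. By Proposition~\ref{prop:convex}, it suffices to prove the converse. Fix a symmetric BNE. Almost every player has positive standing, so $y\le aV_1$ almost surely and $\pi\in\mathcal P$. Final effort has no atoms. Indeed, a player at an atom would with positive probability tie with all other finalists, and would gain from a slight increase because $V_1>V_m$. The main task is to exclude first-stage atoms.

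Let $U(a)$ be the supremum of the payoffs available to $a\in[0,1]$. It is Lipschitz and nonnegative. Put $X(0)=0$ and $X(j)=\inf\{x:J(G(x))\ge j\}$ for $j>0$. Then $X$ is nondecreasing and left-continuous, and $x=X(j)$ almost surely. Each atom $x_B$ of $G$ defines a \emph{block}, the open interval $B$ from $J(G(x_B-))$ to $J(G(x_B))$. Given $j\in B$, the pair $(a,y)$ is independent of $j$. The plan $(x_B,y)$ pays $\E_B\,\varphi(a,\cdot,y)-x_B$, where $\E_B$ is the $\Lambda$-average over $B$.

Let $N$ be the closed set of standings outside all blocks. If $j\in N$ and $j>0$, then $j$ equals $J(G(x))$ or $J(G(x-))$ at $x=X(j)$. So $j$ is a limit of standings obtained by non-atom efforts that tend to $X(j)$. Consequently
\begin{equation}\label{eq:N}
\varphi(a,j,y)\le U(a)+X(j)\qquad\text{for all $j\in N$ and all $a,y$.}
\end{equation}
The case $j=0$ is trivial. By optimality, equality holds $\pi$-a.e.\ on $\{j\in N\}$.

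\smallskip\noindent\emph{Step 1: Each block has an indifferent player.}
Let $y_B$ be the essential infimum of $y$ in a block $B$. By optimality and compactness, there is $a_B$ with $\E_B\,\varphi(a_B,\cdot,y_B)=U(a_B)+x_B$. By Lemma~\ref{lem:lowest}, $\varphi(a_B,\cdot,y_B)$ is convex on the closure $\bar B$. By \eqref{eq:N}, its values at the endpoints do not exceed this average. Hence
\begin{equation}\label{eq:flat}
\varphi(a_B,j,y_B)=U(a_B)+x_B\qquad\text{for all }j\in\bar B .
\end{equation}

\smallskip\noindent\emph{Step 2: $X$ is Lipschitz.}
The function $\hat X(j)=\max_{a,y}\{\varphi(a,j,y)-U(a)\}$ is Lipschitz. We have $\hat X\le X$ on $N$ by \eqref{eq:N}. We also have $\hat X\ge X$ $\Lambda$-a.e., by optimality on $N$ and by \eqref{eq:flat} on blocks. For $j\in N$ with $j<1$, it follows that $X(j+)\le\hat X(j)\le X(j)$. Left-continuity similarly gives $X(1)=\hat X(1)$. So $X=\hat X$ on $N$, and $X$ is constant on each closed block. Thus $X$ is Lipschitz.

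\smallskip\noindent\emph{Step 3: $X$ is convex.}
Obtain $\bar\varphi$ from $\varphi$ by interpolating linearly in $j$ across each block. It is continuous, and $\bar\varphi\le U+X$ everywhere by \eqref{eq:N}. Since $\partial_j\varphi$ is continuous, $\bar\varphi$ is differentiable in $j\in(0,1)$ except possibly at the countably many endpoints of blocks.

Fix $0<j_1<j_2<1$, and let $y_*$ be the essential infimum of $y$ on $\{j_1<j<j_2\}$. By independence within blocks, $y_B\ge y_*$ for each block that meets $(j_1,j_2)$. Adjoin all such blocks to $(j_1,j_2)$. The resulting interval has its endpoints in $N$, and for every $a$ the function $\varphi(a,\cdot,y_*)$ is convex on it by Lemma~\ref{lem:lowest}. So is its interpolation $\bar\varphi(a,\cdot,y_*)$.

There are points with $j\in(j_1,j_2)$ and $y$ arbitrarily close to $y_*$ at which $\bar\varphi=U+X$. They come either from $N$ or from \eqref{eq:flat}. In the limit we obtain an $a$ such that $\bar\varphi(a,\cdot,y_*)-U(a)$ touches $X$ in $[j_1,j_2]$. Lemma~\ref{lem:crit} shows that $X$ is convex.

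\smallskip\noindent\emph{Step 4: There are no blocks.}
Since $X$ is convex and nondecreasing with $X(0)=0$, the only possible block is $B=(0,j_2)$ with $x_B=0$. Suppose it exists. Taking $j=0$ in \eqref{eq:flat} gives $U(a_B)=0$. The plan $(0,0)$ pays $a_BV_m\E_B[j]$, so $a_B=0$. Then \eqref{eq:flat} forces $y_B=0$.

The block therefore contains optimizing players with $a>0$ and arbitrarily small $y$. Such a player weakly prefers $(0,y)$ to $(0,0)$, so
\[
y\,\E_B[j]\le a\,\E_B[\Pi(j,y)-V_mj].
\]
The expectation on the right tends to zero with $y$. Hence $y<aV_m$ when $y$ is small. But then $\varphi(a,\cdot,y)$ is strictly increasing, so $\varphi(a,j_2,y)>\E_B\,\varphi(a,\cdot,y)=U(a)$. This contradicts \eqref{eq:N}, because $X(j_2)=0$.

Thus $N=[0,1]$, and $(\pi,U,X)$ is a rank equilibrium that generates the given strategy.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:large}}]
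Use the rank equilibrium given by Theorem~\ref{thm:structure}, with $U$ the value function, and put $u_n=U(1)$. Total payoffs are at most the total prize, so $n(1-F(t))U(t)\le mv+\Delta$ for each $t<1$. Also $u_n\le U(t)+(1-t)V_1$. Hence $u_n\to0$.

The $(m+1)^{\rm st}$ highest of all $n$ standings has density $\lambda(s)=(n/m)\bar\Lambda(s)$. Given this standing $s$, the final efforts are independent with distribution function $\theta(s,\cdot)$. Write $\E$ for integration against $\lambda$. We must find the limit of $\E\theta^m$. For uniform $s$, the variable $\bar\Lambda(s)$ has the Beta$(m,n-m)$ law, so $\int\lambda^2\le(m+1)/m\le2$.

Here $W(\theta)=v+\Delta\theta^{m-1}$. Apply \eqref{eq:rank} at $a=1$ and use $X(j)\le vj$ to get
\[
\Delta\int_0^j\theta(s,y)^{m-1}ds\le yj+u_n\qquad\text{for all }j .
\]
Let $w$ be nonincreasing with $0\le w\le\lambda$. Then $\min\{w,L\}$ is a mixture of indicators of intervals $[0,j]$, of total weight at most $L$. Moreover $\int\max\{w-L,0\}\le\int\lambda^2/L\le 2/L$. Therefore
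\begin{equation}\label{eq:test}
\int\theta^{m-1}w\,ds\le\frac y\Delta\int w\,ds+\epsilon_n,\qquad \epsilon_n=\inf_{L>0}\Big(\frac{Lu_n}\Delta+\frac2L\Big)\to0 .
\end{equation}

Put $\theta^*(y)=(y/\Delta)^{1/(m-1)}$ on $[0,\Delta]$. Taking $w=\lambda$ and using Jensen's inequality gives $\E\theta\le\theta^*+o(1)$, uniformly in $y$. On the other hand, each player weakly prefers her final effort to zero, so $yj\le\Pi(j,y)-vj$ almost surely. Hence $y\le\Delta$. Summing over players shows that expected total final effort is at most $\Delta$, that is,
\[
m\int_0^\Delta(1-\E\theta)\,dy\le\Delta=m\int_0^\Delta(1-\theta^*)\,dy .
\]
It follows that $\E\theta\to\theta^*$ in $L^1[0,\Delta]$.

Finally, $w=\lambda\,\theta(\cdot,y)=(n/m)\,\pi(j'>s,\,y'<y)$ is also nonincreasing in $s$. Jensen's inequality and \eqref{eq:test} give
\[
(\E\theta)^m\le\E\theta^m\le(y/\Delta)\,\E\theta+\epsilon_n .
\]
Both bounds converge in $L^1$ to $(\theta^*)^m$. This gives convergence in distribution, and the mean tends to $\int_0^\Delta(1-(\theta^*)^m)\,dy=\Delta\,m/(2m-1)$.
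\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:multi}}]
We show by induction on $t<T$ that $x_t=0$ almost surely. If all earlier efforts are zero, each player reaches stage $t$ with probability $n_t/n$. Apply Step~1 of the proof of Theorem~\ref{thm:main}(ii) to the pair $(x_t,y)$. The deviation now saves at least $(n_t/n)\,\bar x/(2K)$. If the deviator still survives stage $t$, nothing else changes. If she loses her place, every finalist she would have met ranks, in stage $t$, above the player who takes it. Her loss is again at most $V_1(\eta+n^2/K^2)$, which gives the same contradiction.

All qualifying stages are therefore lotteries. An effort $\varepsilon$ in stage $T-1$ multiplies a player's payoff by $n_{T-1}/m$ at a cost of at most $\varepsilon$, and Step~2 applies unchanged.
\end{proof}

\section{Auxiliary Results}\label{app:aux}

\begin{lemma}[Convexity Criterion]\label{lem:crit}
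Let $X$ be Lipschitz on $[0,1]$, and let $E$ be a countable set. Suppose that for all $0<j_1<j_2<1$ there is a function $\psi\le X$ on $[0,1]$ that is differentiable on $(0,1)\setminus E$, convex on $[j_1,j_2]$, and equal to $X$ at some point of $[j_1,j_2]$. Then $X$ is convex.
\end{lemma}

\begin{proof}
If $X$ is not convex, there are $t_1<t_2$ and an affine function $\ell$ such that $h=X-\ell$ vanishes at $t_1$ and $t_2$ and has a positive maximum $M$ between them. Since $h$ is Lipschitz, it maps null sets to null sets, and it maps $\{h'=0\}$ to a null set. So we can choose a level $\gamma\in(0,M)$ such that every point of $h^{-1}(\gamma)\cap(t_1,t_2)$ lies outside $E$ and is a point where $h'$ exists and is nonzero.

Let $(j_1,j_2)$ be a component of $\{h>\gamma\}\cap(t_1,t_2)$. Then $t_1<j_1<j_2<t_2$, $h(j_1)=h(j_2)=\gamma$, and $h'(j_1)>0>h'(j_2)$. Take $\psi$ for this interval and put $\tilde\psi=\psi-\ell\le h$. It is convex on $[j_1,j_2]$ and at most $\gamma$ at both ends, so it is at most $\gamma$ throughout. It can therefore touch $h$ only at an endpoint, say $j_1$; the other case is symmetric. Then $h-\tilde\psi$ has a minimum at the interior point $j_1$ of $[0,1]$, so $\tilde\psi'(j_1)=h'(j_1)>0$. Thus $\tilde\psi>\gamma$ just to the right of $j_1$, a contradiction.
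\end{proof}

\end{document}
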